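\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Sh}{\mathcal S}
\newcommand{\anc}{\rhd}

\title{Universal Merging of Structured Documents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A version control system must merge concurrent changes, and must have a state to offer when they conflict. Mimram and Di Giusto proposed to define these states by a universal property, as the objects of the free finite conservative cocompletion of the category of documents and patches. They treated files made of lines, and left open the case of structured data such as XML trees, along with the question of algorithms. We solve both problems for insertions and deletions of arbitrary nodes. Conflicting trees are finite sets with two relations satisfying five Horn axioms, and they can be merged in cubic time. For documents built by nesting any combination of ordered and unordered collections, axioms with at most fifteen variables suffice. Merging remains computable under every restriction of such documents, over a finite alphabet, which is stable under removal of nodes. Finally, we show that the approach has a limit: for a fixed number of files which may share lines, the universal merge is uncomputable.
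\end{abstract}

\section{Introduction}

Much of what is kept under version control is not flat. Programs are syntax trees, web pages are nested markup, and both are stored in directories. Consider two users who start from a text $xyz$. The first sets $xy$ in bold and obtains $b(xy)z$, while the second sets everything in italics and obtains $i(xyz)$. Neither has seen the node created by the other, and yet only one tree combines their changes, namely $i(b(xy)z)$. Had the second user selected $xy$, there would be two such trees. Had they selected $yz$, there would be none. A version control system has to find the answer in the first case, and to record a conflict, from which merging can continue, in the other two.

Mimram and Di Giusto~\cite{MD} gave a principled way to design such a system. Documents and patches form a category, in which merges are colimits. Conflicting documents are then the objects which appear when the missing finite colimits are freely added and the existing ones are kept. For files and insertions of lines, they showed that this cocompletion consists of finite labeled sets with a transitive relation. They asked for an extension to several files and to XML trees, and for efficient ways of handling the resulting objects, expecting their method to adapt easily.

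The difficulty is that every diagram which already has a colimit imposes a condition on the new objects. There are infinitely many such conditions. Nothing guarantees that they follow from finitely many, or even that they can be checked. We express them uniformly, for all types of documents given by binary relations and stable under removal of nodes, and we prove the following.
\begin{itemize}
\item For ordered trees, they reduce to five explicit axioms, and merging takes cubic time. For all \emph{nested} types, in which ordered and unordered collections are mixed, they reduce to conditions on at most fifteen nodes (Theorem~\ref{thm:nested} and Proposition~\ref{prop:algo}).
\item For every subtype of a nested type with finitely many labels, merging is computable (Theorem~\ref{thm:schema}).
\item For a fixed number of files which may share lines, merging is uncomputable, however conflicts are represented (Theorem~\ref{thm:undec}).
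\end{itemize}
All these results hold both with and without deletions.

\medskip\noindent\emph{Related work.}
Our patches on trees are the edit operations of Tai~\cite{Tai}, in which an inserted node may adopt existing ones. Mori and Hashimoto~\cite{MH} use pushouts as a correctness criterion for merging syntax trees. They report conflicts through language-specific rules and do not construct a category of conflicting trees. Convergent editing algorithms for trees, such as~\cite{LM}, are not characterized by a universal property. We know of no earlier description of the cocompletion for trees, and of no earlier result on its computability for structured data.

The abstract construction of Section~\ref{sec:general} is an instance of the classical use of orthogonality~\cite{FK,AR}. Decomposing a partial description of a tree by cuts and candidate roots is a known way of deciding whether it has \emph{some} solution~\cite{ASSU,GKS,BK,Noj}. We borrow this idea, and use it to show that a \emph{unique} solution is always reached by local inferences. Keeping deleted nodes as tombstones is also a known technique~\cite{TTF}. It is used in the Pijul system, whose relation to~\cite{MD} is explained by Neeman~\cite{Nee}.

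\medskip\noindent\emph{Plan of the paper.}
Section~\ref{sec:types} introduces types of documents and Section~\ref{sec:general} constructs their cocompletions. The case of trees and nested documents is solved in Section~\ref{sec:nested} and illustrated in Section~\ref{sec:ex}. Sections~\ref{sec:schema}, \ref{sec:shared} and~\ref{sec:del} deal with schemas, shared lines and deletions. Section~\ref{sec:concl} lists remaining questions.

\section{Categories of documents and patches}
\label{sec:types}

We describe a document by the relative position of each pair of its nodes. Fix a set $L$ of \emph{labels} and a finite set $C$ of \emph{colors} with an involution $c\mapsto\bar c$. A \emph{graph} is a finite set of nodes $x$, with labels $\ell x\in L$, together with a binary relation for each color. We write its \emph{edges} as $x\xrightarrow{c}y$, and require that $x\xrightarrow{c}y$ if and only if $y\xrightarrow{\bar c}x$. Morphisms are functions preserving labels and edges. Subgraphs are always induced.

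A graph is \emph{complete} if it has no loop and every ordered pair of distinct nodes carries exactly one color $\delta(x,y)$. We let $\delta(x,x)$ be the symbol ``$=$''. A morphism between complete graphs is an isomorphism onto a subgraph, so that it describes an insertion of nodes.

\begin{definition}
A \emph{type} is a nonempty class $\K$ of complete graphs, closed under isomorphisms and subgraphs, seen as a full subcategory of graphs. Its objects are \emph{documents} and its morphisms are \emph{patches}.
\end{definition}

Our main examples are generated by operations. Let $C=O\sqcup\{\rhd,\lhd\}$, where $O$ is nonempty and the involution exchanges $\rhd$ and $\lhd$. We read $x\anc y$ as ``$y$ is a descendant of $x$''. Let $R\subseteq L\times L$ specify which labels may occur below which.

\begin{definition}
The \emph{nested type} $\N(O,R)$ is generated from the empty graph by the following operations.
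\begin{itemize}
\item For $c\in O$, the document $A\oplus_cB$ is the disjoint union of $A$ and $B$, with $\delta(x,y)=c$ for $x\in A$ and $y\in B$.
\item For $a\in L$, the document $a(A)$ is obtained by adding a \emph{root} $r$ labeled $a$, with $r\anc x$ for all $x\in A$. It is defined when $(a,\ell x)\in R$ for all $x\in A$.
\end{itemize}
\end{definition}

This is a type, because removing a node amounts to replacing a subterm $a(A)$ by $A$. Each operation $\oplus_c$ is associative, and it is commutative when $c=\bar c$. With one operation of each sort, we can represent directories containing files, or JSON objects containing arrays.

\begin{example}
Let $E\subseteq L$ be a set of \emph{element} labels, the other labels standing for text. The type $\T=\N(\{<,>\},E\times L)$, where the involution exchanges $<$ and $>$, consists of the ordered forests whose text nodes are leaves. Here $x<y$ means that the subtree of $x$ lies to the left of that of $y$. This is our model of XML. For $E=\emptyset$, it is the category of files and insertions of~\cite{MD}.
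\end{example}

\begin{example}
\label{ex:shared}
The type $\Sh_k$ consists of $k$ files which may share lines. The label of a node is the nonempty set of files in which it occurs, and each file is a linear order on its nodes. The color $\delta(x,y)$ is the function $\ell x\cap\ell y\to\{<,>\}$ which compares $x$ and $y$ in their common files.
\end{example}

\section{Towards a category of conflicting documents}
\label{sec:general}

Call a functor \emph{exact} if it preserves the finite colimits which exist in its domain. The \emph{free finite conservative cocompletion} of a type $\K$ is a finitely cocomplete category $\PP(\K)$ with an exact full embedding $\K\to\PP(\K)$ which has the following property. For every finitely cocomplete $\mathcal E$, restriction is an equivalence from exact functors $\PP(\K)\to\mathcal E$ to exact functors $\K\to\mathcal E$.

A graph is \emph{admissible} if each of its labels occurs in a document and, for each edge $x\xrightarrow{c}y$, some document has an edge of color $c$ from a node labeled $\ell x$ to a node labeled $\ell y$. Any graph with a morphism to a document is admissible. Admissible graphs form a category $\G$ with finite colimits: one takes the colimit of the sets of nodes, with the images of the edges.

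\begin{definition}
A \emph{rule} is a morphism $f:X\to A$ from a graph to a document through which every morphism from $X$ to a document factors uniquely. Its \emph{size} is the number of nodes of $X$. An admissible graph $Y$ \emph{satisfies} the rule if every morphism $X\to Y$ factors through $f$. It is \emph{saturated} if it satisfies all rules.
\end{definition}

A rule is surjective, since $A$ must embed in the document $f(X)$. Hence a morphism $f:X\to A$ to a document is a rule if and only if it is surjective and
\begin{equation}
\label{eq:rule}
\delta(gx,gy)=\delta(fx,fy)\qquad\text{for all $g:X\to B$ with $B\in\K$, and all $x,y\in X$.}
\end{equation}
By surjectivity, factorizations through rules are unique, and a subgraph of $Y$ satisfies every rule that $Y$ satisfies.

Fix any set of rules. If some $h:X\to Y$ does not factor through a rule $f$ of this set, replace $Y$ by the pushout of $f$ and $h$. This creates no node, and it identifies nodes or adds an edge, so the process terminates. It yields a surjective morphism from $Y$ which is universal among morphisms to graphs satisfying these rules. For the set of all rules, we call it the \emph{saturation} $Y\to\overline Y$.

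\begin{theorem}
\label{thm:general}
For every type $\K$, the category $\PP(\K)$ is the category of saturated graphs. Its finite colimits are the saturations of those of $\G$.
\end{theorem}
\begin{proof}
The category $\PP$ of saturated graphs contains $\K$ and is reflective in $\G$, so it has finite colimits computed as stated. If a finite diagram has colimit $A$ in $\K$ and $X$ in $\G$, then $X\to A$ is a rule, and thus $A=\overline X$. The inclusion $\K\to\PP$ is therefore exact.

For $X\in\G$, let $D_X$ be the diagram in $\K$ with a one-node document for each node, and a two-node document for each edge, the latter receiving an arrow from each of its ends. Its colimit in $\G$ is $X$. So a rule $X\to A$ exhibits $A$ as the colimit of $D_X$ in $\K$.

Let $F:\K\to\mathcal E$ be exact, and define $\tilde F:\G\to\mathcal E$ by $\tilde FX=\operatorname{colim}FD_X$. A two-node document is the colimit of two copies of itself glued along both nodes. Hence $F$ sends the inclusions of its two nodes to a jointly epic pair. A morphism $\tilde FX\to Z$ is thus a family of morphisms $\varphi_x:F(\ell x)\to Z$, subject to one condition for each edge $x\xrightarrow{c}y$, which depends only on $c$, the labels, $\varphi_x$ and $\varphi_y$. By the description of colimits in $\G$, it follows that $\tilde F$ is exact.

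For every rule $X\to A$, the canonical morphism $\tilde FX\to FA$ is invertible, by exactness of $F$. Identities of documents are rules, so $\tilde F$ extends $F$ up to natural isomorphism and inverts all rules. It then inverts their pushouts, hence all saturations, and its restriction to $\PP$ is exact. Finally, each $Y\in\PP$ is the colimit of $D_Y$ in $\PP$, naturally in $Y$. So a natural transformation between the restrictions to $\K$ of two exact functors extends uniquely to $\PP$.
\end{proof}

In particular, a finite diagram has a colimit in $\K$ exactly when its colimit in $\PP(\K)$ is a document. The theorem does not provide an algorithm. A graph with cycles can receive morphisms from arbitrarily large rules, so that we do not know when the saturation is finished.

\section{A cocompletion of trees and insertions of nodes}
\label{sec:nested}

In this section, we fix a nested type $\N(O,R)$ and show that small rules generate all the others.

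For $d\in O$, a document is a \emph{$d$-sum} if it is $A\oplus_dB$ with $A$ and $B$ nonempty. Suppose that a complete graph is split into two nonempty parts in two ways, each time with a single color from the first part to the second. Some pair of nodes is separated by both splittings, so the two colors agree up to the involution. A nonempty document is therefore either rooted or a $d$-sum, but not both, and $d$ is unique up to the involution. A $d$-sum can be written $A_1\oplus_d\dots\oplus_dA_m$, where $m\ge2$ and the \emph{components} $A_i$ are nonempty and are not $d$-sums.

The corresponding notions for an arbitrary graph $X$ are as follows.
\begin{itemize}
\item A \emph{cut} of color $d\in O$, or $d$-cut, is a partition $(U,V)$ of $X$ into nonempty sets such that all edges from $U$ to $V$ have color $d$.
\item A \emph{root set} is a nonempty set $Z$ of nodes with a common label $a$, such that every edge starting in $Z$ has color $\anc$ and ends outside $Z$, and $(a,\ell x)\in R$ for all $x\notin Z$.
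\end{itemize}
A cut of a $d$-sum splits none of its components. When $d\ne\bar d$, it separates an initial segment of the components from the remaining ones.

\begin{lemma}
\label{lem:cuts}
\begin{enumerate}
\item[(i)] If $f:X\to A$ is a rule, then every cut of $X$ is the preimage of a cut of $A$ of the same color, and every root set of $X$ is the preimage of a root of $A$.
\item[(ii)] If $f:X\to A$ is a rule and $M$ is a subterm of a term for $A$, then $f^{-1}(M)\to M$ is a rule.
\item[(iii)] Let $X$ be obtained from $A=S\oplus_cT$, with $S,T$ nonempty, by removing some edges between $S$ and $T$. Suppose that $X$ has no root set, and no cut other than the $c$-cut $(S,T)$ and the $\bar c$-cut $(T,S)$. Then $X\to A$ is a rule.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A $d$-cut $(U,V)$ gives a morphism $X\to f(U)\oplus_df(V)$. A root set $Z$ labeled $a$ gives a morphism $X\to a(f(X\setminus Z))$. Apply~\eqref{eq:rule}.

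(ii) Let $g:f^{-1}(M)\to B$ be a morphism to a document, which we may assume surjective. Then $B$ and $M$ have the same set of labels, so replacing $M$ by $B$ in the term gives a document. The graph $X$ maps to it, by $g$ on $f^{-1}(M)$ and by $f$ elsewhere. Apply~\eqref{eq:rule}.

(iii) Let $g:X\to B$ be a surjective morphism to a document. The document $B$ has a root or a cut, whose preimage is a root set or a cut of $X$. Hence $B=g(S)\oplus_cg(T)$. As $S$ and $T$ are complete, \eqref{eq:rule} holds.
\end{proof}

\begin{lemma}
\label{lem:small}
The following implications hold in all documents, and in every graph which maps to a document and satisfies the rules of size at most $4$.
\begin{enumerate}
\item[(R1)] If $x\xrightarrow{c}y\xrightarrow{c}z$ and $c\ne\bar c$, then $x\xrightarrow{c}z$.
\item[(R2)] If $x\xrightarrow{c}y$ with $c\in O$, and $x\anc x'$, then $x'\xrightarrow{c}y$.
\item[(R3)] If $z\anc x$, $z\anc y$, and three distinct nodes $x,y,v$ form a complete subgraph with $\delta(v,x)\ne\delta(v,y)$, then $z\anc v$.
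\item[(R4)] If $z\anc x$, $w\anc x$ and $(\ell w,\ell z)\notin R$, then $z=w$ when $\ell z=\ell w$, and $z\anc w$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Among three nodes of a document, one sees the other two with the same color, since they form a rooted document or a sum. In (R1), the three nodes are distinct and this node is not $y$, which gives the conclusion.

Next, a node and its descendants form a subterm, whose nodes are all seen with the same color from any node outside it. This gives (R2). It shows in (R3) that $v$ belongs to the subterm of $z$, and $v\ne z$ since $z$ sees $x$ and $y$ alike. It shows in (R4) that $w$ belongs to the subterm of $z$, since $w\anc z$ is forbidden. The labels then decide between $z=w$ and $z\anc w$.

In each case, the premises and the conclusion determine $\delta$ on all the pairs involved. By~\eqref{eq:rule}, the premises form the source of a rule as soon as they map to a document.
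\end{proof}

For the type $\T$, we will see that the following axioms are enough.
\begin{enumerate}
\item[(T1)] The relations $<$ and $\anc$ are transitive.
\item[(T2)] If $x<y$, then $x\anc x'$ implies $x'<y$, and $y\anc y'$ implies $x<y'$.
\item[(T3)] If $z\anc x$, $z\anc y$ and $x<v<y$, then $z\anc v$.
\item[(T4)] If $z\anc x$, $z\anc y$, $v\anc x$, and $v<y$ or $y<v$, then $z\anc v$.
\item[(T5)] If $r\anc x$, $s\anc y$, $r<y$ and $x<s$, then $r<s$.
\end{enumerate}
In a forest, (T1)--(T4) follow from (R1)--(R3). In (T5), both $r=s$ and $r\anc s$ would give $r\anc y$, while $s\anc r$ and $s<r$ would give $s\anc x$ and $s<x$ respectively. All of these contradict the premises. Moreover, each admissibly labeled set of premises is realized in a forest, and the conclusion, with (T1) and (T2), determines all the remaining pairs. So (T1)--(T5) hold in an admissible graph exactly when it satisfies the corresponding rules.

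\begin{proposition}
\label{prop:main}
Let $f:X\to A$ be a rule. If $X$ satisfies all rules of size at most $15$, then $f$ is an isomorphism. For the type $\T$, it is enough that $X$ satisfies (T1)--(T5).
\end{proposition}
\begin{proof}
We use induction on the number of nodes of $A$, the empty case being trivial. By Lemma~\ref{lem:cuts}(ii), $f$ is an isomorphism over every subterm with fewer nodes than $A$. We identify such a subterm with its preimage.

\smallskip\noindent\emph{Case 1: $A=a(F)$.}
Let $Z$ be the preimage of the root. There is no edge within $Z$. By Lemma~\ref{lem:cuts}(i), $X$ has no cut, and no root set other than $Z$. If $F$ is empty, the absence of a cut forces $|Z|=1$. Otherwise, it forces every $z\in Z$ to have a descendant in $F$. Moreover,
\begin{equation}
\label{eq:common}
\text{two nodes of $Z$ with a common descendant are equal.}
\end{equation}
Indeed, if $(a,a)\in R$ then every singleton in $Z$ is a root set, and otherwise (R4) applies. It is thus enough to find $z\in Z$ whose descendants are all of $F$.

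Suppose that $F$ has a root $w$. If no $z\in Z$ satisfies $z\anc w$, then $(\ell w,a)\notin R$, because $\{w\}$ is not a root set. But any $z\in Z$ then shares a descendant with $w$, which contradicts (R4). So $z\anc w$ for some $z\in Z$, and (R1) concludes.

Suppose now that $F$ is a $d$-sum. Call $z\in Z$ \emph{wide} if it has descendants $x,y$ in distinct components. If $v$ is in the component of $x$ and $\delta(v,x)\notin\{d,\bar d\}$, then $z\anc v$ by (R3). The pairs whose color is not $d$ or $\bar d$ connect each component, since a component is rooted or is a sum of another color. So the descendants of a wide node form a union of components. If $d\ne\bar d$, then (R3) also shows that these components are consecutive.

No cut of $F$ can have the descendants of each $z\in Z$ on a single side, since it would extend to a cut of $X$. In particular, there is a wide node $z$. Let $D$ be its set of descendants, and suppose that $D\ne F$. If $d=\bar d$, then $(D,F\setminus D)$ is such a cut, by~\eqref{eq:common}. If $d\ne\bar d$, cut $F$ at an end of the interval $D$. A node of $Z$ with descendants on both sides would have both components adjacent to the cut among its descendants. It would be equal to $z$ by~\eqref{eq:common}, and have a descendant outside $D$. In both cases we reach a contradiction, so $D=F$.

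\smallskip\noindent\emph{Case 2: $A$ is a $c$-sum.}
Then $f$ is bijective and only edges between components may be missing. Suppose that there are at least three components. If $c=\bar c$, any two of them form a smaller subterm of some term for $A$. If $c\ne\bar c$, any two consecutive ones do, and (R1) supplies the other edges.

We may thus assume that $A=S\oplus_cT$, where $S$ and $T$ are not $c$-sums. Call an edge of $X$ between $S$ and $T$ a \emph{bridge}. By Lemma~\ref{lem:cuts}(i), $X$ satisfies the hypotheses of Lemma~\ref{lem:cuts}(iii). To show that $s\in S$ and $t\in T$ are joined, it is enough to find a subgraph $X'$ of at most $15$ nodes, containing $s$ and $t$, which still satisfies them. We write $S'=S\cap X'$ and $T'=T\cap X'$.

If $S$ or $T$ has a root $r$, then $\{r\}$ is not a root set of $X$. So there is a \emph{witness} for $r$ on the other side: a node which is joined to $r$, or whose label is not allowed below $\ell r$. We choose one of the first sort whenever possible.

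\smallskip\noindent\emph{Case 2a: $S$ and $T$ have roots $r$ and $r'$.}
Let $X'$ consist of $s,t,r,r'$, the two witnesses, and the ends of a bridge if there is one. A cut of $X'$ splits neither $S'$ nor $T'$, and it extends to a cut of $X$ of the same color. A root set of $X'$ is contained in $\{r,r'\}$, and the witnesses exclude the singletons. As $\{r,r'\}$ is not a root set of $X$, either $\ell r\ne\ell r'$ or one of $r,r'$ lies on a bridge. By the choice of witnesses, it is not a root set of $X'$ either.

\smallskip
In the remaining cases we may assume, by symmetry, that $S$ is a $d$-sum, with $d\notin\{c,\bar c\}$. Call a component of a $d$-sum \emph{outer} if it is the first or the last, or if $d=\bar d$. Every outer component of $S$ meets a bridge, since otherwise it would be one side of a cut of $X$.

We will choose a set $Q$ meeting at least two components of $S$, and \emph{pad} it as follows. Suppose that the trace of $Q$ on a component $W$ of $S$ is a $d$-sum. Then this trace misses the root of $W$, or lies on one side of a cut of $W$ of another color. We add the root, or a node on the other side, after which the trace is not a $d$-sum. If $T$ is a sum, we treat it in the same way. The result $X'$ has at most $3|Q|/2$ nodes. The document $S'$ is a $d$-sum whose components are the nonempty traces of those of $S$. No node of $S'$ is in a root set of $X'$, and a cut of $X'$ which splits $S'$ has color $d$ or $\bar d$ and splits no component of $S'$.

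\smallskip\noindent\emph{Case 2b: $T$ is not a $d$-sum.}
Put in $Q$ the nodes $s,t$ and the ends of two bridges meeting distinct outer components of $S$. If $d=\bar d$, take one of these components to be that of $s$. If $T$ is a sum, add the ends of two bridges chosen likewise for $T$ and $t$. If $T$ is rooted, add its root, a witness $s_0\in S$ and, if $d=\bar d$, the ends of a bridge meeting the component of $s_0$. Then $|Q|\le10$, so $|X'|\le15$.

The graph $X'$ has no root set, and every outer component of $S'$ meets a bridge of $X'$. A cut splitting $S'$ has color $d$ or $\bar d$, so it does not split $T'$. It therefore separates an outer component of $S'$ from $T'$, which the bridge forbids. Likewise no cut splits $T'$ if $T$ is a sum, and none does if $T$ is rooted. Finally, any bridge fixes the color of the cut $(S',T')$.

\smallskip\noindent\emph{Case 2c: $S$ and $T$ are $d$-sums, with components $S_i$ and $T_j$.}
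Call $(i,j)$ a \emph{point}, with row $i$ and column $j$, if there is a bridge between $S_i$ and $T_j$. Call it \emph{full} if all pairs in $S_i\times T_j$ are bridges. Two points are \emph{linked} if they share a row or a column, or if $d\ne\bar d$ and they \emph{cross}, that is, they are $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. The \emph{span} of a set of points is the smallest rectangle $I\times J$ containing it, where rectangles are required to be products of intervals when $d\ne\bar d$. We claim:
\begin{quote}
$(*)$ If a set $\Pi$ of at most three points is connected by links and occupies at least two rows and two columns, then its span is full.
\end{quote}
Let $(i,j)$ be in the span, $s\in S_i$ and $t\in T_j$. Let $Q$ consist of $s$, $t$ and the ends of one bridge for each point of $\Pi$, so that $|X'|\le12$. There is no root set in $X'$, and it remains to exclude a $d$-cut. Such a cut splits no component, and has both ends of each bridge on the same side. Points sharing a row or a column are thus on the same side. So are crossing points when $d\ne\bar d$, since the first side is an initial segment in both $S'$ and $T'$. Hence all the rows and columns of the span are on one side, and the other side is empty. This proves $(*)$.

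Since outer components meet bridges, the set of all points spans the whole grid. It is also connected. Indeed, suppose that it has several connected classes. If $d=\bar d$, the rows and columns of one class form one side of a $d$-cut of $X$. If $d\ne\bar d$, two points are unlinked exactly when one is smaller than the other in both coordinates. By transitivity, a point which is unlinked to two linked points is smaller than both or larger than both, so the classes are totally ordered. The rows and columns up to the last ones of the smallest class then form the first side of a $d$-cut of $X$. But $X$ has no $d$-cut.

By connectedness, either two linked points cross, or some point shares its row with a second point and its column with a third. By $(*)$, there is a full rectangle $I\times J$ with $|I|,|J|\ge2$. Take a maximal one. If it is not the whole grid, then some point $\pi$ outside it is linked to a point inside it.

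If $d=\bar d$, say $\pi=(i,j)$ with $i\in I$. Applying $(*)$ to $\{\pi,(i,j'),(i',j')\}$, for $j'\in J$ and all $i'\in I\setminus\{i\}$, shows that $I\times(J\cup\{j\})$ is full. If $d\ne\bar d$, then $\pi$ is linked to one of the two crossing corners of $I\times J$, since otherwise it would be smaller or larger than all points of $I\times J$. We apply $(*)$ to $\pi$ and these corners. In both cases maximality is contradicted, so the whole grid is full.

\smallskip\noindent\emph{The type $\T$.}
Here (R1) is (T1), and the premises of (R4) are never admissible. The instances of (R3) used in Case~1 follow from (T1) when $x\anc v$, from (T4) when $v\anc x$, and from (T3) when $v$ is between $x$ and $y$. In Case~2, components are rooted, so only Case~2a occurs, and we argue directly. There is a bridge, since otherwise $(S,T)$ would be a cut of both colors. The root $r$ lies on a bridge: if $\ell r\in E$ because $\{r\}$ is not a root set, and otherwise because $S=\{r\}$. The same holds for $r'$. So $r$ and $r'$ are joined, by one of these bridges or by (T5), and (T2) supplies all the other bridges.
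\end{proof}

\begin{theorem}
\label{thm:nested}
The free finite conservative cocompletion of a nested type is the category of admissible graphs which satisfy the rules of size at most $15$.

For the type $\T$ of ordered forests, its objects are the finite labeled sets with two relations $<$ and $\anc$ satisfying (T1)--(T5), in which $x\anc y$ implies $\ell x\in E$. Its morphisms are the functions preserving the labels and both relations.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:general}, we have to show that a graph $Y$ satisfying the stated rules is saturated. Let $f:X\to A$ be any rule and $h:X\to Y$ a morphism. Let $q:X\to X'$ be the universal morphism to a graph satisfying the stated rules. Then $f=f'q$ and $h=h'q$ for some $f'$ and $h'$. As $q$ is surjective, $f'$ is a rule by~\eqref{eq:rule}. It is an isomorphism by Proposition~\ref{prop:main}, so $h$ factors through $f$.
\end{proof}

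For $E=\emptyset$ only the transitivity of $<$ remains, and we recover the description given in~\cite[Section~4]{MD}.

\begin{proposition}
\label{prop:algo}
Pushouts in $\PP(\T)$ can be computed in time $O(n^3)$, where $n$ is the number of nodes. For a nested type in which $R$ is decidable in polynomial time, they can be computed in polynomial time.
\end{proposition}
\begin{proof}
We have to saturate the pushout in $\G$. For $\T$, introduce three auxiliary relations: $\lambda(z,v)$ if some descendant $x$ of $z$ satisfies $x<v$; $\rho(z,v)$ if some descendant $y$ of $z$ satisfies $v<y$; and $\mu(z,v)$ if $z$ and $v$ have a common descendant. Axioms (T3) and (T4) say that any two of these imply $z\anc v$. Axiom (T5) says that $\lambda(r,s)$ and $\rho(s,r)$ imply $r<s$. All clauses now have at most three variables. They have $O(n^3)$ instances, whose least model is found in linear time by Horn propagation~\cite{DG}.

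For a nested type, the rules of size at most $15$ with given labels are found by a bounded search, using~\eqref{eq:rule} for surjective $g$. There are polynomially many tuples of nodes to try at each step, and polynomially many steps.
\end{proof}

\section{Examples}
\label{sec:ex}

We work in $\T$, with text nodes $x,y,z$ and distinct element labels $b,i$.

\begin{example}
From $xyz$, the patches to $b(xy)z$ and $i(xyz)$ give a graph in which only the pair $(i,b)$ has no edge. We have $i\anc x$, $i\anc z$, $b\anc x$ and $b<z$, so (T4) gives the merge $i(b(xy)z)$. From $xy$, the patches to $b(x)y$ and $x\,i(y)$ merge into $b(x)i(y)$, by (T5).
\end{example}

\begin{example}
From $x$, the patches to $b(x)$ and $i(x)$ give the graph with $b\anc x$ and $i\anc x$, which is already saturated. This is a conflict. It is resolved by either of its two morphisms to $b(i(x))$ and $i(b(x))$.
\end{example}

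\begin{example}
From $xyz$, consider the overlapping patches to $b(xy)z$ and $x\,i(yz)$. Axiom (T4) gives both $b\anc i$ and $i\anc b$, and (T5) gives $b<i$. By (T1) and (T2), we get $u<v$ for all nodes $u,v$, so the merge also contains the reversed text $zyx$. By the universal property, the same happens in every finitely cocomplete category which receives an exact functor from $\T$.
\end{example}

\section{Handling schemas}
\label{sec:schema}

A schema may impose more than a relation $R$. It may bound the depth, allow at most one title, or forbid any other pattern. Restricting documents creates new rules, and these can be hard to apply. For instance, take one label and the unordered collections of at most three nodes. Admissible graphs are then undirected graphs, and the saturation of a graph is a document exactly when the graph has a unique partition into at most three independent sets. Deciding this is coNP-hard~\cite{Dai}. We show that merging nevertheless remains computable.

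Let $L$ be finite, let $\N=\N(O,L\times L)$, and let $\K\subseteq\N$ be any type. We use two classical theorems. Terms over a finite signature are well-quasi-ordered by homeomorphic embedding~\cite{Kru}. Satisfiability of monadic second-order (MSO) sentences over these terms is decidable~\cite{TW}.

An embedding of terms induces an embedding of documents. By the first theorem, $\K$ is therefore defined in $\N$ by forbidding finitely many subgraphs, say with at most $m$ nodes. A \emph{profile} is a set of isomorphism classes of documents of $\N$ with at most $m$ nodes, containing the empty document. Write $\tau A$ for the profile formed by the subgraphs of $A$ with at most $m$ nodes. Then $\K=\{A\in\N:\tau A\subseteq D_0\}$ for some profile $D_0$. Define
\[
D\oplus_cD'=\{A\oplus_cA':A\in D,\ A'\in D'\},\qquad a(D)=D\cup\{a(A):A\in D\},
\]
discarding documents with more than $m$ nodes. These operations are monotone, their results contain their arguments, and they commute with $\tau$. A graph is \emph{$D$-solvable} if it maps to some $A\in\N$ with $\tau A\subseteq D$.

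\begin{lemma}
\label{lem:mso}
For every profile $D$, being $D$-solvable is an MSO property of graphs.
\end{lemma}
\begin{proof}
We claim that $X$ is $D$-solvable if and only if every nonempty subgraph $X'$ has one of the following:
\begin{itemize}
\item a $c$-cut $(U_1,U_2)$, and profiles with $D_1\oplus_cD_2\subseteq D$, such that $U_i$ is $D_i$-solvable whenever $D_i\ne D$;
\item a root set $Z$ labeled $a$, and a profile with $a(D_1)\subseteq D$, such that $X'\setminus Z$ is $D_1$-solvable if $D_1\ne D$.
\end{itemize}
If $X$ maps to $A$ with $\tau A\subseteq D$, decompose the image of $X'$ and take the profiles of the parts. Conversely, the condition implies that every subgraph $X'$ is $D$-solvable, by induction on its size. Indeed, the parts with $D_i=D$ are $D_i$-solvable by the induction hypothesis and the others by assumption, and their solutions are combined by $\oplus_c$ or $a(-)$.

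The condition quantifies over sets of nodes and over finitely many profiles, and it mentions solvability only for profiles strictly contained in $D$. We conclude by induction on $|D|$.
\end{proof}

\begin{theorem}
\label{thm:schema}
Let $\K$ be any type contained in a nested type with finitely many labels. Then saturation, and hence finite colimits in $\PP(\K)$, are computable.
\end{theorem}
\begin{proof}
For $p\in C\cup\{=\}$, to \emph{impose} $p$ on a pair of nodes is to add an edge of color $p$ or, when $p$ is ``$=$'' and the labels agree, to identify them. By~\eqref{eq:rule}, a surjective morphism $f:X\to A$ with $A\in\K$ is a rule if and only if imposing any $p\ne\delta(fx,fy)$ on any pair $(x,y)$ gives a graph which is not $D_0$-solvable. The modified graph is first-order definable from $X$, $x$ and $y$. By Lemma~\ref{lem:mso}, being a rule is thus an MSO property of $X$ equipped with the relations $\delta(fx,fy)=p$.

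Let $Y$ be admissible. Say that $p$ is \emph{required} on $(y,y')$ if there are a rule $f:X\to A$, a morphism $h:X\to Y$, and nodes $x,x'$ over $y,y'$ with $\delta(fx,fx')=p$. The saturation is obtained by imposing required values until nothing changes. So it is enough to decide whether a value is required.

We may replace $X$ by the subgraph $H$ of the product $A\times Y$ induced on the image of $(f,h)$. Indeed, $X\to H$ is surjective, so the projection $H\to A$ is again a rule. Now $H$ is specified by one subset of $A$ for each node of $Y$, and so is any set of nodes of $H$. The document $A$ is MSO-definable in any term for it, and $A\in\K$ is a first-order condition. We can therefore construct from $(Y,y,y',p)$ an MSO sentence over terms which is satisfiable exactly when $p$ is required on $(y,y')$.
\end{proof}

\section{Handling shared lines}
\label{sec:shared}

We turn to the type $\Sh_k$ of Example~\ref{ex:shared}, whose rules are easy to describe.

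\begin{lemma}
\label{lem:shared}
For the type $\Sh_k$, a morphism $f:X\to A$ to a document is a rule if and only if it is bijective and any two nodes which are consecutive in some file of $A$ are joined in $X$.
\end{lemma}
\begin{proof}
Under these conditions, any morphism from $X$ to a document is strictly increasing on each file, which gives~\eqref{eq:rule}. Conversely, let $f$ be a rule. If $fx=fy$ with $x\ne y$, insert a copy of $fx$ just after it in each of its files, and send $y$ to the copy. If two nodes are consecutive in a file and are not joined, exchange them in this file. Both constructions contradict~\eqref{eq:rule}.
\end{proof}

A \emph{reading} of a graph $Y$ is a label-preserving function $h:A\to Y$ from a document, such that $hu\xrightarrow{\delta(u,v)}hv$ whenever $u$ and $v$ are consecutive in some file. By the lemma, an admissible graph is saturated exactly when all its readings are morphisms.

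We reduce from Post's correspondence problem~\cite{Post}, which is undecidable. Given pairs $(u_i,v_i)$ of nonempty binary words, it asks for a nonempty sequence of indices with $u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$. We use its standard formulation by interleavings. Write $v_i'$ for the copy of $v_i$ over the letters $0',1'$. Take finite automata, with disjoint sets of states $Q_1,Q_2$ and no empty transition, for the languages
\[
\Lambda_1=\Big(\bigcup_i\{u_iv_i'\}\Big)^+\qquad\text{and}\qquad\Lambda_2=\{00',11'\}^*.
\]
The instance has a solution if and only if some $w_1\in\Lambda_1$ and $w_2\in\Lambda_2$ have the same subsequence of unprimed letters and the same subsequence of primed letters.

We first build a graph $Y_0$ in which certain readings encode solutions. We then add files which eliminate all the other nontrivial readings.

\medskip\noindent\emph{Encoding solutions.}
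The graph $Y_0$ has nodes $\alpha$ and $\omega$, \emph{counters} $e_j$ for $j\in\mathbb Z/4$, the states of both automata, and \emph{data nodes} $x=(\theta_1,\theta_2,j)$. Here $j\in\mathbb Z/4$ is the \emph{index} of $x$, and $\theta_1,\theta_2$ are transitions of the two automata reading the same letter. There are ten files. Eight of them come with a list of \emph{steps}.
\begin{itemize}
\item For $i=1,2$, the file $M_i$ contains $\alpha$, $\omega$, $Q_i$ and the data nodes. Its steps are $\alpha\to q$ for $q$ initial, $q\to\omega$ for $q$ final, and $q\to x$, $x\to q'$ when the transition $\theta_i$ of $x$ goes from $q$ to $q'$.
\item For $i=1,2$, the file $N_i$ contains $\alpha$, $\omega$, $Q_i$ and the counters. Its steps are $\alpha\to q$, $q\to e_j$, $e_j\to q$ and $q\to\omega$, for all $q\in Q_i$ and all $j$.
\item For $j\in\mathbb Z/4$, the file $J_j$ contains $\alpha$, $\omega$, $e_j$ and the data nodes $x$ of index $j$. Its steps are $\alpha\to x$, $x\to e_j$, $e_j\to x$, $e_j\to\omega$ and $\alpha\to\omega$.
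\end{itemize}
For each step $y\to y'$ of a file, we add a \emph{fresh} node which belongs to this file only, with two edges placing it after $y$ and before $y'$.

The last two files, $W$ and $W'$, contain the data nodes with an unprimed and a primed letter respectively. For data nodes $x,x'$ in the same one of these files, with indices $j$ and $j+1$, we add a \emph{direct} edge placing $x$ before $x'$ in all three of their common files. There are no other edges, apart from converses.

\begin{lemma}
\label{lem:pcp}
The instance has a solution if and only if some reading of $Y_0$ has both $\alpha$ and $\omega$ in its image.
\end{lemma}
\begin{proof}
In a reading, each file is sent to a walk along edges which are increasing for this file. No such edge enters $\alpha$ or leaves $\omega$. So if both are in the image, the walks of $M_i$, $N_i$ and $J_j$ go from $\alpha$ to $\omega$.

No direct edge lies within $J_j$ or $N_i$. Counting nodes of the document, the files $J_j$ show that there are as many counters as data nodes. Then $N_i$ shows that the states of $Q_i$ outnumber the data nodes by one. In $M_i$, there is a data node between any two states. Hence states and data nodes alternate in $M_i$, and its walk uses no direct edge. It is thus an accepting run on a word $w_i\in\Lambda_i$. Consecutive nodes of $W$ are sent to direct edges, so $W$, $M_1$ and $M_2$ order the unprimed data nodes in the same way. The same holds for $W'$, and $w_1,w_2$ give a solution.

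Conversely, take accepting runs on words $w_1,w_2$ which give a solution. Create one data node, of index $r$ modulo $4$, for the two transitions reading the $r$-th unprimed letter, and likewise for primed letters. Create one counter of the same index for each data node, one node for each occurrence of a state, and nodes for $\alpha$ and $\omega$. Order $W$ and $W'$ by $r$, the files $M_i$ along the runs, and $N_i$ and $J_j$ by alternation. Inserting the fresh nodes gives a reading.
\end{proof}

We group the nodes of $Y_0$ into \emph{kinds}. Each of $\alpha$, $\omega$, $e_j$, $Q_1$, $Q_2$ is a kind. The kind of a data node records its index and whether it is primed. The kind of a fresh node records its file and the kinds of the source and target of its step. Two kinds are \emph{adjacent} if, for some instance, an edge joins nodes of these kinds. We obtain a finite graph of kinds, independent of the instance, with the following properties.
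\begin{enumerate}
\item[(K1)] The kind of a node determines its label, and adjacent kinds share a file.
\item[(K2)] All edges from one given kind to another have the same color.
\item[(K3)] The graph of kinds has no loop and no triangle.
\end{enumerate}
For (K2) and (K3), note that direct edges form two oriented cycles of length four, and that the two ends of a step have distinct nonadjacent kinds.

\medskip\noindent\emph{Eliminating the other readings.}
We extend $Y_0$ to a graph $Y$, and refer to the nodes, edges and files of $Y_0$ as \emph{old}. Add nodes $\beta,\beta'$, a file $H_\alpha$ containing $\beta,\alpha,\beta'$, and a file $H_\omega$ containing $\beta,\omega,\beta'$.

For each pair $\pi=(\kappa,\kappa')$ of distinct nonadjacent kinds, add two \emph{spacers} $p_\pi,p'_\pi$. The \emph{left part} of $\pi$ consists of $p_\pi$ and the nodes of kind $\kappa$. Its \emph{right part} consists of $p'_\pi$ and the nodes of kind $\kappa'$. Add a file $B_\pi$ containing both parts and $\beta$, and a file $B'_\pi$ containing both parts and $\beta'$.

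The total number $k$ of files is independent of the instance. The ends of an old edge share no new file, so old edges keep their colors. We add the following edges.
\begin{itemize}
\item From each spacer of $\pi$ to each node of its part, itself included, there are two edges. One is increasing in both $B_\pi$ and $B'_\pi$, and the other is decreasing in both.
\item Between $\beta$ and each node $y\notin\{\beta,\beta'\}$ sharing a file with it, there is one edge. In $B_\pi$, it places $y$ before $\beta$ if $y$ is in the left part, and after $\beta$ otherwise. In $H_\alpha$ or $H_\omega$, it places $y$ after $\beta$.
\item The node $\beta'$ is treated in the same way, using $B'_\pi$, except that $y$ is placed before $\beta'$ in $H_\alpha$ or $H_\omega$.
\item Any two nodes with disjoint labels are joined by an edge whose color is the empty function.
\end{itemize}
The graph $Y$ is admissible, and has no edge between $\beta$ and $\beta'$.

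\begin{lemma}
\label{lem:police}
If the instance has a solution, then some reading of $Y$ has both $\beta$ and $\beta'$ in its image. Otherwise, $Y$ is saturated.
\end{lemma}
\begin{proof}
Given a solution, take the reading of Lemma~\ref{lem:pcp} and add nodes over $\beta$ and $\beta'$. Order $H_\alpha$ as $\beta,\alpha,\beta'$, and $H_\omega$ similarly. In $B_\pi$, list the nodes of kind $\kappa$ separated by new nodes over $p_\pi$, then $\beta$, then the nodes of kind $\kappa'$ separated by new nodes over $p'_\pi$. Use the same list for $B'_\pi$, with $\beta'$ in place of $\beta$. This is a reading of $Y$.

Suppose now that there is no solution, and let $h:A\to Y$ be a reading. Its restriction to old nodes and files is a reading of $Y_0$. If its image contained $\beta$ and $\beta'$, the walks of $H_\alpha$ and $H_\omega$ would pass through $\alpha$ and $\omega$, contradicting Lemma~\ref{lem:pcp}. So the image misses $\beta$ or $\beta'$.

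The walk of $B_\pi$ consists of nodes of the left part, then at most one $\beta$, then nodes of the right part, and it can only change parts through $\beta$. The same holds for $B'_\pi$ and $\beta'$. Hence, for every $\pi$, the image misses one of the two parts. The kinds present in $A$ are thus pairwise adjacent, and there are at most two of them by (K3). Three consecutive nodes of an old file would have kinds $\kappa,\kappa',\kappa$, contradicting (K2). So an old file has at most two nodes, of different kinds. By (K1), $A$ has at most one node of each kind.

We check that $h$ preserves the color of any two distinct nodes $u,v$. This is clear if their labels are disjoint, so assume that they share a file. If both are old, their kinds are adjacent, so they share an old file and are consecutive in it. If one is over $\beta$ or $\beta'$, the other is over neither. The shape of the walks of the new files then shows that their order in each common file is the prescribed one. Otherwise, one is over a spacer of some $\pi$ and the other is in the same part. Their common files are $B_\pi$ and $B'_\pi$. Nodes of this part which are consecutive in $B_\pi$ are sent to edges having the same direction in $B'_\pi$. So the two files order the part in the same way, and the required edge exists. Thus $h$ is a morphism.
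\end{proof}

\begin{theorem}
\label{thm:undec}
There is an integer $k$ such that, for the type $\Sh_k$:
\begin{enumerate}
\item[(i)] it is undecidable whether a graph is an object of $\PP(\Sh_k)$;
\item[(ii)] no algorithm computes pushouts of saturated graphs;
\item[(iii)] given a finite diagram of documents and a subdiagram, it is undecidable whether the induced morphism between their colimits in $\PP(\Sh_k)$ is invertible.
\end{enumerate}
\end{theorem}
\begin{proof}
A reading whose image contains $\beta$ and $\beta'$ is not a morphism. By Lemma~\ref{lem:police}, $Y$ is therefore saturated if and only if the instance has no solution, which gives (i). The graph $\overline Y$ is the colimit of $D_Y$, which is obtained from documents by an explicit finite sequence of pushouts. So (ii) follows from (i).

For (iii), let $Y^+$ be $Y$ with one more edge, placing $\beta$ before $\beta'$ in $H_\alpha$ and $H_\omega$. Then $D_Y$ is a subdiagram of $D_{Y^+}$. If there is a solution, the reading of Lemma~\ref{lem:police} forces this edge in $\overline Y$, so $\overline Y\to\overline{Y^+}$ is invertible. Otherwise $\overline Y=Y$ lacks this edge, and the morphism is not invertible.
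\end{proof}

Statement (iii) does not refer to graphs. It shows that no representation of $\PP(\Sh_k)$ allows both computing merges and testing whether a patch changes anything.

\section{Handling deletions of nodes}
\label{sec:del}

In~\cite[Section~6]{MD}, deletions are modeled by partial functions. We do not follow this choice, because it destroys merges of insertions. For instance, the file $abc$ ceases to be the pushout of $ab\leftarrow b\to bc$: the partial maps $ab\to ca$ and $bc\to ca$ which erase $b$ form a cocone that does not factor through it.

We use tombstones instead. Given a type $\K$, let $\K^\dagger$ be the category of documents with a set of nodes \emph{marked} as deleted, and of patches which send marked nodes to marked nodes. The user sees the subgraph of unmarked nodes, which is a document of $\K$. In a tree, the children of a deleted node thus take its place.

\begin{proposition}
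The free finite conservative cocompletion of $\K^\dagger$ is the category of saturated graphs with an arbitrary set of marked nodes. Colimits are computed in $\PP(\K)$, by marking the images of marked nodes.
\end{proposition}
\begin{proof}
Repeat Section~\ref{sec:general} with marked graphs. For each marked node, add to $D_X$ the arrow from the unmarked one-node document to the marked one. This arrow is epic, a property which is expressed by a pushout and so is preserved by exact functors. A mark on $x$ is therefore one more condition on $\varphi_x$, and the proof of Theorem~\ref{thm:general} applies.

A marked morphism $f:X\to A$ is a rule if and only if the underlying morphism is a rule and the marks of $A$ are the images of those of $X$. These conditions are clearly sufficient. For the necessity of the first, test against documents in which all nodes are marked. For the second, test against $A$ with only these images marked. So a marked graph is saturated exactly when its underlying graph is.
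\end{proof}

The descriptions, algorithms and undecidability results above thus carry over to patches with deletions.

\section{Concluding remarks and future works}
\label{sec:concl}

For trees and nested documents, the universal property proposed in~\cite{MD} leads to a simple category of conflicts and to polynomial-time merging. For files which share lines, it leads to a category in which one cannot compute. The obstacle there is freeness itself, since Lemma~\ref{lem:shared} makes merges without conflict easy to recognize.

Several questions remain. We have not tried to minimize the constant $15$, nor the number of files in Theorem~\ref{thm:undec}, and we do not know whether merging is computable for $\Sh_2$. It would be useful to determine which schemas admit polynomial-time merging. Finally, our types are stable under removal of nodes, and a move is represented by a deletion and an insertion. Grammars with mandatory children, and moves which preserve the identity of a node, call for other base categories.

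\begin{thebibliography}{99}
\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.
\bibitem{ASSU} A.~V. Aho, Y.~Sagiv, T.~G. Szymanski and J.~D. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. \emph{SIAM J. Comput.} 10, 1981.
\bibitem{BK} M.~Bodirsky and M.~Kutz. Determining the consistency of partial tree descriptions. \emph{Artificial Intelligence} 171, 2007.
\bibitem{Dai} D.~P. Dailey. Uniqueness of colorability and colorability of planar 4-regular graphs are NP-complete. \emph{Discrete Math.} 30, 1980.
\bibitem{DG} W.~F. Dowling and J.~H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. \emph{J. Logic Programming} 1, 1984.
\bibitem{FK} P.~J. Freyd and G.~M. Kelly. Categories of continuous functors, I. \emph{J. Pure Appl. Algebra} 2, 1972.
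\bibitem{GKS} M.~C. Golumbic, H.~Kaplan and R.~Shamir. Graph sandwich problems. \emph{J. Algorithms} 19, 1995.
\bibitem{Kru} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.} 95, 1960.
\bibitem{LM} D.~Lugiez and S.~Martin. Peer to peer optimistic collaborative editing on XML-like trees. arXiv:0901.4201, 2009.
\bibitem{MD} S.~Mimram and C.~Di Giusto. A categorical theory of patches. \emph{Electron. Notes Theor. Comput. Sci.} 298, 2013. arXiv:1311.3903.
\bibitem{MH} A.~Mori and M.~Hashimoto. On the correctness of software merge. In \emph{Proc. ASE}, 2025. arXiv:2607.07987.
\bibitem{Nee} J.~Neeman. Merging and patches. Series of blog posts, 2017.
\bibitem{Noj} N.~N{\o}jgaard, N.~El-Mabrouk, D.~Merkle, N.~Wieseke and M.~Hellmuth. Partial homology relations: satisfiability in terms of di-cographs. arXiv:1711.00504, 2017.
\bibitem{TTF} G.~Oster, P.~Molli, P.~Urso and A.~Imine. Tombstone transformation functions for ensuring consistency in collaborative editing systems. In \emph{Proc. CollaborateCom}, 2006.
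\bibitem{Post} E.~L. Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.} 52, 1946.
\bibitem{Tai} K.-C. Tai. The tree-to-tree correction problem. \emph{J. ACM} 26, 1979.
\bibitem{TW} J.~W. Thatcher and J.~B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Math. Systems Theory} 2, 1968.
\end{thebibliography}

\end{document}
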